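# Detecting coupling among nonlinear time series at any level of observational noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two tests are given that decide whether a pair of deterministic systems is independent, coupled in one direction, coupled in both directions or synchronized, or latently coupled. They are proved correct at any fixed level of additive observational noise. The noise distribution is unknown and may include heavy tails, crosstalk between sensors, and a colored Gaussian component. The error probability is bounded explicitly, and a version that needs no constants of the system is almost surely correct on all sufficiently long records. The required record length is exponential in a power of the complexity of the system, and we prove that no test can avoid such a cost.

## I. Introduction

Whether one system influences another must often be judged from simultaneous recordings alone. For deterministic nonlinear dynamics, the usual approach is geometric: the history of a driven system encodes the state of its driver, while the converse generally fails [2–6]. Sauer and Sugihara [1] used this asymmetry to separate four relations between systems $U$ and $V$:

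1. **Unidirectional coupling:** $U\to V$ or $V\to U$.
2. **Bidirectional coupling or generalized synchrony (GS):** each system determines the other.
3. **Latent coupling:** the systems are dependent but neither determines the other, as with a hidden common driver.
4. **Independence.**

Their tests, DetC and DirC, use ranks of distances between delay vectors. The tests are supported by simulations, which also show DirC starting to fail as the noise grows.

The underlying criterion does not survive noise, however long the record. If each sensor adds independent white Gaussian noise, the recorded delay vectors have a joint density that is positive everywhere. Neither vector then determines the other, so every coupled pair meets the criterion for latent coupling. Nor can the orbit, in general, be denoised point by point [7].

Other state-space methods use ranks [8, 9], dimensions [10] or conditional moments [11]. The effect of noise on cross mapping is studied in [12], and a recent survey is [13]. We know of no theorem showing that such a method recovers relations 1–4 at a fixed noise level.

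In this article we give tests that do so (Theorems 2 and 3), together with a lower bound on the data that any test needs (Theorem 4). The main step is to recover the *distribution* of the noise-free delay vectors from one noisy orbit (Theorem 1).

The closest work on that step is by Gassiat, Le Corff and Lehéricy. They proved identifiability and consistency, without rates, for hidden Markov chains in independent noise of unknown law [14]. Rates for independent samples followed [15, 16]. These results do not address coupling. They require independent noise in two blocks of coordinates, and their estimators search a prescribed class of signal laws.

We borrow their identity between characteristic functions, which goes back to [17], and the idea of extrapolating from low frequencies [18]. What is new is a selection rule based on determinism. It gives explicit constants for a single orbit, needs no prescribed class, and allows correlated Gaussian noise. We do not improve the rates of [15, 16] where those apply.

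## II. Delay embedding

Let $u_t,v_t$ be the noise-free observations. For an embedding dimension $E$, put
$$U_t=[u_t,\dots,u_{t-E+1}],\qquad V_t=[v_t,\dots,v_{t-E+1}],\qquad Z_t=(U_t,V_t)\in\mathbb R^d,$$
where $d=2E$. The recorded vectors are $\tilde Z_t=Z_t+\xi_t$, where $\xi_t$ is the delay vector of the noise. We fix a gap $g$ and use the pairs $(\tilde Z_{t+g},\tilde Z_t)$ for $1\le t\le n$, with $n\ge2g$.

**Signal assumption.** The orbit is nonrandom, lies in $[-1,1]^d$, and satisfies
$$|Z_{t+g}-Z_{t'+g}|\le\theta+L|Z_t-Z_{t'}|,\qquad 1\le t,t'\le n. \tag{1}$$

For a smooth delay embedding, $Z_{t+g}=F(Z_t)$ with $F$ Lipschitz, so $\theta=0$. A positive $\theta$ allows for a merely continuous $F$ or for small dynamical noise. The orbit may be periodic, aperiodic or chaotic.

**Noise assumption.** The two-channel noise is the sum of two independent stationary processes. The first has an arbitrary law and is $m$-dependent, meaning that its past and future are independent when more than $m$ steps apart. The second is centered Gaussian with arbitrary covariance. Either may be zero, and $g\ge E+m$.

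Let $\Gamma$ be the cross-covariance matrix of the Gaussian parts of $\xi_{t+g}$ and $\xi_t$. Choose $b\ge0$ and $\sigma\ge\max(1,\sqrt b)$ with
$$\sum_{i,j}|\Gamma_{ij}|\le b,\qquad \mathbb P(|\xi_t|_1>\sigma)\le\tfrac18 .$$
Such numbers always exist, and no moments are required. Let $S$ be the largest eigenvalue of the covariance matrix of all the Gaussian noise values in the record. The record has length $N=n+g+E-1\le 2n$.

Let $\mu_n$ be the empirical distribution of $Z_{1+g},\dots,Z_{n+g}$. Let $\mu$ be its limit, the natural measure of the orbit, with marginals $\mu_U,\mu_V$. Write points of $\mathbb R^d$ as $(z_U,z_V)$. A *cross map* from $V$ to $U$ is a Borel function $f$ with $z_U=f(z_V)$ for $\mu$-almost every point.

We call the pair independent if $\mu=\mu_U\otimes\mu_V$. Otherwise its relation is given by the following table.

| | no cross map from $U$ to $V$ | cross map from $U$ to $V$ |
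|---|---|---|
| **no cross map from $V$ to $U$** | latent | $V\to U$ |
| **cross map from $V$ to $U$** | $U\to V$ | $U\leftrightarrow V$ or GS |

This is the classification of [1], and we take it as the definition. Its agreement with the physical wiring rests on generic embedding theory [3–6].

A constant offset can be assigned to either signal or noise. We therefore use the Wasserstein distance $W_1$ up to translation,
$$\operatorname{dist}(\nu,\nu')=\inf_c W_1(\nu,\nu'*\delta_c).$$
Write $\operatorname{Var}\nu$ for the trace of the covariance matrix, and $\hat\nu(\zeta)=\int e^{\zeta\cdot z}d\nu$ for complex $\zeta$. Coupling $X$ with $X+X'-\mathbb EX'$ shows that
$$\operatorname{dist}(\nu,\nu*\nu')\le(\operatorname{Var}\nu')^{1/2}. \tag{2}$$

## III. Statistical tests

We first estimate $\mu_n$, and then apply a detection test and a direction test to the estimate.

### A. Removal of noise

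The idea is as follows. Weight time $t$ by $e^{r\cdot Z_t}$. For a suitable large $r$, this nearly fixes $Z_t$, and by determinism it nearly fixes $Z_{t+g}$. The spread that remains in $\tilde Z_{t+g}$ is then noise. Since the data may have heavy tails, we apply the weight to fitted measures of bounded support.

For a probability measure $\alpha$ on pairs $(x,y)\in[-1,1]^d\times[-1,1]^d$ and a real vector $r$, let $\alpha^r$ be the law of $x$ under $e^{r\cdot y}\,d\alpha/\hat\alpha(0,r)$. Choose an integer $R\ge\max(16,d)$, and set
$$K=\lceil14dR+9bR^2\rceil,\qquad \rho=\frac1{4\sigma},\qquad \tau=(\rho/K)^{5dK},\qquad \mathcal G=\frac{i\rho}{K}\{-K,\dots,K\}^{2d}.$$
The data enter only through
$$\psi(s,r)=\frac1n\sum_{t=1}^n\exp(s\cdot\tilde Z_{t+g}+r\cdot\tilde Z_t),\qquad (s,r)\in\mathcal G .$$

**Noise Removal Step.** Call $(\alpha,\beta,A)$ *admissible* if $\alpha,\beta$ are probability measures on $[-1,1]^{2d}$ with the same $y$-marginal, $A$ is a real $d\times d$ matrix with $\sum|A_{ij}|\le b$, and
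$$\big|\hat\alpha(s,r)\psi(s,0)\psi(0,r)e^{s\cdot Ar}-\hat\beta(s,r)\psi(s,r)\big|\le5\tau\quad\text{on }\mathcal G. \tag{3}$$
Over admissible triples and $r\in[-R,R]^d$, minimize
$$J=2\operatorname{Var}\alpha^r-\operatorname{Var}\beta^r,$$
and output $\nu=\beta^r$. If no triple is admissible, output a point mass.

When admissible triples exist, a minimizer exists by compactness. Any minimizer may be used.

**Theorem 1.** *Under the signal and noise assumptions,*
$$\operatorname{dist}(\nu,\mu_n)\le2\theta+2(L+1)\sqrt{d/R},$$
*except on an event of probability at most*
$$p_n=4(2K+1)^{2d}\exp\Big(-\frac{n\tau^2}{8(g+d^2S)}\Big).$$

No ergodicity or mixing of the orbit is assumed. The proof uses four lemmas.

**Lemma 1.** *With probability at least $1-p_n$, $|\psi-\mathbb E\psi|\le\tau$ on all of $\mathcal G$.*

*Proof.* Fix a point of $\mathcal G$, and let $X$ be the real or imaginary part of $\psi$. Condition on the Gaussian noise. Terms whose indices agree modulo $2g$ are then independent, since $g\ge E+m$, and each lies in $[-1,1]$. Hoeffding's lemma [19], with Hölder's inequality over the $2g$ classes, gives
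$$\mathbb E\big[e^{h(X-X_0)}\mid\text{Gaussian noise}\big]\le e^{gh^2/n}$$
for real $h$, where $X_0$ is the conditional mean.

Each of the $2N$ Gaussian values enters at most $d$ terms, with a coefficient of modulus at most $\rho$. So $X_0$ is a function of these values with Lipschitz constant at most $d\rho\sqrt{2N}/n\le d/\sqrt n$. A $\Lambda$-Lipschitz function $Y$ of a standard Gaussian vector satisfies $\mathbb Ee^{h(Y-\mathbb EY)}\le e^{h^2\Lambda^2/2}$ [20]. Here $\Lambda^2\le d^2S/n$, and hence
$$\mathbb Ee^{h(X-\mathbb EX)}\le e^{(g+d^2S)h^2/n}.$$
Apply Chernoff's bound at level $\tau/\sqrt2$, and sum over both signs, both parts and all grid points. ∎

**Lemma 2.** *Let $G$ be entire on $\mathbb C^{2d}$, with $|G|\le\epsilon$ on $\mathcal G$ and $|G|\le B$ for $|\zeta|_\infty\le4R$. Then for $|\zeta|_\infty\le R$,*
$$|G(\zeta)|\le\epsilon(K/\rho)^{4dK}+Be^{2d-2K}.$$

*Proof.* Let $IG$ interpolate $G$ on $\mathcal G$, with degree $2K$ in each variable. In one variable, the moduli of the Lagrange basis polynomials have sum at most
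$$\Big(\frac{(R+1)K}{\rho}\Big)^{2K}\sum_{|j|\le K}\frac1{(K+j)!(K-j)!}\le\Big(\frac{e(R+1)}\rho\Big)^{2K}\le(K/\rho)^{2K}.$$
Thus $|IG(\zeta)|\le\epsilon(K/\rho)^{4dK}$.

Let $\Pi$ be the monic polynomial vanishing at the $2K+1$ nodes. In one variable, the interpolant of the Cauchy kernel $1/(\omega-\zeta)$ is $(1-\Pi(\zeta)/\Pi(\omega))/(\omega-\zeta)$. For $|\omega|=4R$,
$$\Big|\frac{\Pi(\zeta)}{\Pi(\omega)}\Big|\le\Big(\frac{R+1}{4R-1}\Big)^{2K+1}\le e^{-2K-1}.$$
Cauchy's formula in all $2d$ variables now gives
$$|G-IG|\le B(4/3)^{2d}\big[(1+e^{-2K-1})^{2d}-1\big]\le B(4/3)^{2d}\,2d\,e^{-2K}\le Be^{2d-2K}.\qquad∎$$

**Lemma 3.** *Let $\pi$ be a probability measure on $[-2,2]^d$, and $\pi'$ one on a translate of this cube. Suppose $|\hat\pi(s)-\hat\pi'(s)|\le\delta:=e^{-8dR}$ for complex $s$ with $|s|_\infty\le R$. Then*
$$|\operatorname{Var}\pi-\operatorname{Var}\pi'|\le7d\delta,\qquad W_1(\pi,\pi')\le7\sqrt d/R .$$

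*Proof.* By Cauchy's estimates, the first moments of each coordinate differ by at most $\delta$, and the second moments by at most $2\delta$. Both means therefore lie in $[-3,3]^d$, and their squared coordinates differ by at most $5\delta$. This gives the variance bound and shows that both measures lie in $[-7,7]^d$.

By Kantorovich duality it remains to bound $\int f\,d(\pi-\pi')$ for 1-Lipschitz $f$ with $f(0)=0$. Clip $f(z)$ to the range $\pm(7\sqrt d-\varrho(z))_+$, where $\varrho$ is the distance to $[-7,7]^d$. This leaves $f$ unchanged on that cube and 1-Lipschitz, and gives $\|f\|_{L^1}\le7\sqrt d\,(28\sqrt d)^d$.

The probability density $k_0(x)\propto(\sin(x/4)/x)^4$ has second moment 12, and its Fourier transform is supported in $[-1,1]$. Put $k(z)=\prod_jRk_0(Rz_j)$. Then $|f-f*k|\le\sqrt{12d}/R$. By Fourier inversion,
$$\Big|\int f*k\,d(\pi-\pi')\Big|\le(2\pi)^{-d}(2R)^d\|f\|_{L^1}\,\delta\le7\sqrt d\,(9R\sqrt d)^d\delta\le7\sqrt d\,e^{-7dR}.$$
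Finally, $2\sqrt{12}/R+7e^{-7dR}\le7/R$. ∎

The next lemma uses a device familiar in statistical mechanics, the suppression of fluctuations by a random linear field (compare [21]).

**Lemma 4.** *For any probability measure on $[-1,1]^d$, there is $r_0\in[-R,R]^d$ such that reweighting by $e^{r_0\cdot y}$ gives variance at most $d/R$.*

*Proof.* Let $\bar y(r)$ be the reweighted mean. The reweighted variance equals $\sum_j\partial\bar y_j/\partial r_j$. Since $|\bar y_j|\le1$, each term has average at most $1/R$ over $[-R,R]^d$. ∎

**Proof of Theorem 1.** We work on the event of Lemma 1. Let $P$ be the empirical distribution of the noise-free pairs $(x,y)=(Z_{t+g},Z_t)$. Its marginals are $\mu_n$ and, say, $\mu_n'$.

*Step 1: the noise cancels.* Put $\chi(s)=\mathbb Ee^{s\cdot\xi_t}$ for imaginary $s$. The $m$-dependent parts of $\xi_t$ and $\xi_{t+g}$ are independent, so
$$\mathbb E\psi(s,r)=\hat P(s,r)\chi(s)\chi(r)e^{s\cdot\Gamma r}.$$
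On the grid, $|\chi-1|\le\rho\sigma+2/8=1/2$ and $|e^{s\cdot Ar}|\le e^{b\rho^2}\le2$. Define
$$G(s,r)=\hat\alpha(s,r)\hat P(s,0)\hat P(0,r)e^{s\cdot Ar}-\hat\beta(s,r)\hat P(s,r)e^{s\cdot\Gamma r}.$$
The expression inside the modulus in (3) differs from $\chi(s)\chi(r)G(s,r)$ by at most $2\cdot2\tau+\tau=5\tau$.

Two conclusions follow. The triple $(P,\mu_n\otimes\mu_n',\Gamma)$, for which $G=0$, is admissible. And every admissible triple has $|G|\le40\tau$ on $\mathcal G$.

*Step 2: extrapolation.* For an admissible triple, Lemma 2 applies with $B=2e^{16dR+16bR^2}$. Its first term is $40(\rho/K)^{dK}\le e^{-2K}$. Hence, for $|(s,r)|_\infty\le R$,
$$|G(s,r)|\le3e^{2d+16dR+16bR^2-2K}\le e^{-10dR-bR^2}.$$
Take $r$ real and divide by $\hat\alpha(0,r)\hat P(0,r)e^{s\cdot Ar}$, whose modulus is at least $e^{-2dR-bR^2}$. Because $\hat\alpha(0,r)=\hat\beta(0,r)$, the quotient is $\hat\pi(s)-\hat\pi'(s)$, where
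$$\pi=\alpha^r*\mu_n,\qquad \pi'=\beta^r*P^r*\delta_{(\Gamma-A)r}.$$
Lemma 3 therefore gives, for every admissible triple and every $r\in[-R,R]^d$,
$$\big|\operatorname{Var}\alpha^r+\operatorname{Var}\mu_n-\operatorname{Var}\beta^r-\operatorname{Var}P^r\big|\le7d\delta, \tag{4}$$
$$\operatorname{dist}(\alpha^r*\mu_n,\ \beta^r*P^r)\le7\sqrt d/R. \tag{5}$$

*Step 3: determinism makes the extra factors small.* Take $r_0$ from Lemma 4 applied to $\mu_n'$. Let $(X,Y)$ and $(X',Y')$ be independent draws from $P$ reweighted by $e^{r_0\cdot y}$. By (1) and Minkowski's inequality,
$$(\operatorname{Var}P^{r_0})^{1/2}=\big(\tfrac12\mathbb E|X-X'|^2\big)^{1/2}\le a:=\theta+L\sqrt{d/R}.$$
The triple $(P,\mu_n\otimes\mu_n',\Gamma)$ with $r=r_0$ thus has $J\le2a^2-\operatorname{Var}\mu_n$.

On the other hand, (4) shows that every admissible choice has
$$J\ge\operatorname{Var}\alpha^r+\operatorname{Var}P^r-\operatorname{Var}\mu_n-7d\delta .$$
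At a minimizer, therefore, $\operatorname{Var}\alpha^r+\operatorname{Var}P^r\le2a^2+7d\delta$. By (2) and (5),
$$\operatorname{dist}(\mu_n,\beta^r)\le(\operatorname{Var}\alpha^r)^{1/2}+(\operatorname{Var}P^r)^{1/2}+\frac{7\sqrt d}R\le2a+\sqrt{14d\delta}+\frac{7\sqrt d}R\le2a+\frac{8\sqrt d}R.$$
Since $8/R\le2/\sqrt R$, the theorem follows. ∎

### B. Detection of coupling

We measure dependence by the transport distance to the product of the marginals, as in [22]:
$$D(\nu)=W_1(\nu,\nu_U\otimes\nu_V).$$
This is invariant under translation and vanishes exactly for independent pairs. The product measures formed from $\nu$ and $\nu'$ are within $2W_1(\nu,\nu')$ of each other, so
$$|D(\nu)-D(\nu')|\le3\operatorname{dist}(\nu,\nu'). \tag{6}$$

**Detection Test.** Given a threshold $\kappa$, declare the systems independent if $D(\nu)\le\kappa$, and coupled otherwise.

### C. Direction of coupling

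For $\lambda>0$, define the best cross-mapping error
$$C_\lambda^{U|V}(\nu)=\inf_{\operatorname{Lip}f\le\lambda}\int|z_U-f(z_V)|\,d\nu,$$
and define $C_\lambda^{V|U}$ symmetrically. These are invariant under translation, and the integrands are $(1+\lambda)$-Lipschitz. In either direction, then,
$$|C_\lambda(\nu)-C_\lambda(\nu')|\le(1+\lambda)\operatorname{dist}(\nu,\nu'). \tag{7}$$

Let $C_\infty$ be the infimum over all Borel $f$. It vanishes at $\mu$ exactly when the cross map exists, since an $L^1$ limit of functions of $z_V$ is again such a function.

**Direction Test.** If coupling was detected, report the following.

| | $C_\lambda^{V\vert U}(\nu)>\kappa$ | $C_\lambda^{V\vert U}(\nu)\le\kappa$ |
|---|---|---|
| $C_\lambda^{U\vert V}(\nu)>\kappa$ | latent | $V\to U$ |
| $C_\lambda^{U\vert V}(\nu)\le\kappa$ | $U\to V$ | $U\leftrightarrow V$ or GS |

Let $\Delta\in(0,1]$ be a lower bound for those of $D(\mu)$, $C_\infty^{U|V}(\mu)$ and $C_\infty^{V|U}(\mu)$ that are nonzero. Let $\lambda\ge2$ satisfy $C_\lambda(\mu)\le\Delta/4$ in each direction that has a cross map. Such a $\lambda$ always exists, because Lipschitz functions are dense in $L^1$. Define the *complexity*
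$$H=(1+\lambda)(1+L)/\Delta .$$

**Theorem 2.** *Suppose the signal and noise assumptions hold, and that*
$$2\theta+\operatorname{dist}(\mu_n,\mu)<\frac{\Delta}{8(1+\lambda)}.$$
*Take $R=\lceil256dH^2\rceil$ and $\kappa=\Delta/2$. Then the two tests report the correct relation, including its direction, with probability at least $1-p_n$. The error probability is at most $\eta$ once*
$$n\ge8(g+d^2S)\,(4\sigma K)^{10dK}\log\frac{4(2K+1)^{2d}}{\eta},\qquad K=O\big(d^2(H^2+bH^4)\big).$$

*Proof.* Outside an event of probability at most $p_n$, Theorem 1 gives $\operatorname{dist}(\nu,\mu)<\Delta/(4(1+\lambda))$. By (6) and (7), each of the three statistics is then less than $\Delta/4$ away from its value at $\mu$. That value is at most $\Delta/4$ when the corresponding independence or cross map holds, and at least $\Delta$ when it does not. So all three comparisons with $\kappa$ are correct. The bound on $n$ restates $p_n\le\eta$. ∎

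For a fixed system and bounded $S$, the error probability thus decays exponentially in $n$. The required length depends polynomially on the noise amplitude $\sigma$ when $b$ is fixed.

The next version needs only $E$ and $m$. The signal may have any bounded range.

**Theorem 3.** *Suppose that:*

- *the orbit is bounded and $Z_{t+g}=F(Z_t)$, with $F$ Hölder continuous;*
- *each cross map that exists can be chosen Hölder continuous on $\mathbb R^E$;*
- *$\operatorname{dist}(\mu_n,\mu)=O((\log\log n)^{-2})$;*
- *the noise assumption holds, with $S=O(n^{1-c})$ for some $c\in(0,1]$.*

*Put $\lambda=\log\log n$ and $\kappa=1/\log\lambda$. Apply the Noise Removal Step to the data divided by $\lambda$, with $\sigma=b=1$ and $R=\lfloor(\log n)^{1/3}\rfloor$, and return the output to the original units. Then the tests err with probability at most $\exp(-n^{c-o(1)})$. Almost surely, they are correct for all sufficiently large $n$.*

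The condition on $S$ holds whenever the Gaussian covariances decay as a power of the lag, however slowly.

*Proof.* For large $n$, the rescaled signal lies in $[-1,1]^d$, and $\sigma=b=1$ are valid constants for the rescaled noise. If $F$ has Hölder exponent $\gamma\le1$, then for every $h>0$,
$$|F(z)-F(z')|\le C\big(h^\gamma+h^{\gamma-1}|z-z'|\big).$$
Use this as (1), with $h=R^{-1/2}$. Outside an event of probability at most $p_n$, Theorem 1 gives $\operatorname{dist}(\nu,\mu_n)=O(\lambda R^{-\gamma/2})$ in the original units. Hence $\operatorname{dist}(\nu,\mu)=O(\lambda^{-2})$. By (6) and (7), each statistic is within $O(1/\lambda)=o(\kappa)$ of its value at $\mu$.

Suppose a cross map has Hölder exponent $\gamma'$. Mollifying it at scale $1/\lambda$ gives a function with Lipschitz constant $O(\lambda^{1-\gamma'})$ and error $O(\lambda^{-\gamma'})$. So $C_\lambda(\mu)=o(\kappa)$ in that direction. In a direction with no cross map, $C_\lambda(\mu)\ge C_\infty(\mu)>0$. The number $D(\mu)$ does not depend on $n$. Since $\kappa\to0$, all three comparisons are correct for large $n$.

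Finally, $K=O((\log n)^{2/3})$ gives $\tau=n^{-o(1)}$, so $p_n\le\exp(-n^{c-o(1)})$. The Borel–Cantelli lemma completes the proof. ∎

## IV. Limits of detection

For white noise one may take $b=S=0$. In fixed dimension and at fixed noise level, Theorem 2 then asks for $\exp(O(H^2\log H))$ observations. We show that an exponential cost is necessary, even when the noise law is known.

Let $k\ge2$ be even, let $M=k^2+1$, and let $\varphi$ be uniform on $[0,2\pi)$. Consider
$$u_t=\cos(kM^t\varphi),\qquad v_t=\cos(M^t\varphi). \tag{8}$$
Take $E=g=1$, and write $T_j$ for the Chebyshev polynomials. Both coordinates evolve under $T_M$, so $L=M^2$. Also $u_t=T_k(v_t)$, so we may take $\lambda=k^2$.

There is no cross map in the other direction. The shift $\varphi\mapsto\varphi+\pi$ fixes $u_t$ and changes the sign of $v_t$, which gives $C_\infty^{V|U}(\mu)\ge\mathbb E|v_0|=2/\pi$. The function $|z_U-T_k(z_V)|$ is $2k^2$-Lipschitz on the square. It vanishes under $\mu$ and has mean at least $2/\pi$ under $\mu_U\otimes\mu_V$, so $D(\mu)\ge1/(\pi k^2)$. The relation is therefore $U\to V$, with $H=O(k^8)$.

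The orbit also equidistributes quickly. Each nonconstant empirical Fourier coefficient of the angles $M^t\varphi$ has mean square $1/n$. Parseval's identity and the Cauchy–Schwarz inequality then give $\mathbb E\operatorname{dist}(\mu_n,\mu)\le\pi\sqrt{(k^2+1)/(3n)}$. So the hypotheses of Theorem 2 hold with high probability after polynomially many steps.

**Theorem 4.** *Observe (8) for $N$ steps in independent $\mathcal N(0,\sigma_0^2)$ noise, where $\sigma_0^2k\ge1$. For any test of direction, the error probability on this system plus the error probability on the system with $u$ and $v$ exchanged is at least*
$$1-8N(\sigma_0^2k)^{-k/2}.$$

The proof is a quantitative form of the classical near-independence of lacunary cosines [23].

*Proof.* List the observations of $v_0,u_0,v_1,u_1,\dots$ as $w_j=\cos(n_j\varphi)+\text{noise}$, for $1\le j\le2N$. The $n_j$ are integers with $n_j/n_{j-1}\ge k$. Let $q_j$ be the joint density of $w_1,\dots,w_j$, and let $\phi$ be the noise density. Expand
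$$\phi(w_j-\cos\varphi)=\sum_lc_l(w_j)e^{il\varphi},\qquad \prod_{j'<j}\phi(w_{j'}-\cos n_{j'}\varphi)=\sum_lQ_l(w_1,\dots,w_{j-1})e^{il\varphi}.$$
Then $c_0=q_1$, $Q_0=q_{j-1}$ and $\|c_l\|_{L^1}\le1$. Averaging over $\varphi$ gives
$$q_j-q_{j-1}\otimes q_1=\sum_{l\ne0}c_l\,Q_{-ln_j}.$$

Define $h>0$ by $\sinh h=\sigma_0\sqrt k$. In the integral for $Q_l$, shift the contour by $\pm ih/n_{j-1}$. We have $|\phi(x+iy)|=\phi(x)e^{y^2/2\sigma_0^2}$ and $|\operatorname{Im}\cos(x+iy)|\le|\sinh y|$. By convexity of $\sinh$,
$$\sum_{j'<j}\sinh^2(hn_{j'}/n_{j-1})\le\frac{\sinh^2h}{1-k^{-2}}\le\tfrac43\sigma_0^2k .$$
It follows that $\|Q_l\|_{L^1}\le e^{2k/3}e^{-|l|h/n_{j-1}}$. Since $e^h\ge2\sigma_0\sqrt k\ge2$ and $e^{2/3}<2$,
$$\|q_j-q_{j-1}\otimes q_1\|_{L^1}\le2e^{2k/3}\sum_{l\ge1}e^{-lkh}\le4(\sigma_0^2k)^{-k/2}.$$

Summing over $j$, the record is within total variation distance $4N(\sigma_0^2k)^{-k/2}$ of $2N$ independent draws from $q_1$. That reference law is unchanged when the two series are exchanged. The two records are therefore within $8N(\sigma_0^2k)^{-k/2}$ of each other, which proves the claim. ∎

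At any fixed noise level, then, no guarantee like Theorem 2 can hold with fewer than $\exp(cH^{1/8}\log H)$ observations, for some $c>0$ and all large $H$.

Some restriction on the memory of non-Gaussian noise is also necessary. Let $x_t,x_t',x_t''$ be independent stationary orbits of the chaotic map $T_2$. The record $(x_t+x_t',\,x_t+x_t'')$ is a synchronized pair observed in the noise $(x_t',x_t'')$. It is equally an independent pair observed in the noise $(x_t,x_t)$. Both noises are bounded, stationary and mixing, and no test can distinguish the two descriptions.

## V. Discussion

The classification of [1] can be recovered at any fixed level of the noise considered here, even though the recorded delay vectors do not satisfy its criterion. Determinism supplies the missing information about the noise. It provides a reweighting of time under which the signal is nearly constant, and minimizing $J$ finds such a reweighting without knowledge of the dynamics.

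When the noise is small, the removal step can be skipped. The empirical distribution of the recorded vectors is within $n^{-1}\sum_t|\xi_{t+g}|$ of $\mu_n$. By the proof of Theorem 2, the tests are correct on the raw data whenever this quantity plus $\operatorname{dist}(\mu_n,\mu)$ is below $\Delta/(4(1+\lambda))$. This holds even for state-dependent noise.

The results are theoretical, and no numerical experiments are reported. Our constants are far too large for short records, and the powers of $H$ in Theorems 2 and 4 do not match. As in [1], bidirectional coupling is not separated from generalized synchrony. Large noise whose distribution depends on the state is not covered.
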